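# Nonlocal Neumann Problems On Arbitrary Bounded Open Sets

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### Motivation and main goals

Let $\Omega\subset\mathbb R^d$ be open and let $J$ be a symmetric kernel. The nonlocal Neumann problem of Dipierro, Ros-Oton and Valdinoci [DRV] reads

$$2\,\mathrm{p.v.}\!\int_{\mathbb R^d}(u(x)-u(y))J(x,y)\,dy=f(x)\ \text{ in }\Omega,\qquad \int_\Omega(u(x)-u(y))J(x,y)\,dy=0\ \text{ in }\Omega^c .$$

No normal vector appears, so the problem makes sense on every open set. Foghem's thesis [F1] develops its $L^2$-theory around two results: a compact embedding of the energy space, and the convergence to a local Neumann problem as the kernels concentrate. The first assumes a compatibility between the kernel and $\partial\Omega$. The second assumes a Lipschitz boundary.

This paper has three goals:

1. to characterize compactness for the Neumann energy space on every bounded open set;
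2. to identify the local limit on every bounded open set, for measurable kernels;
3. to decide when Poincaré inequalities, solutions and eigenvalues follow this limit.

Throughout, $\Omega$ is nonempty, bounded and open, and $1<p<\infty$.

### Illustration in the local case

Let $\widetilde W^{1,p}(\Omega)$ be the closure of $C_c^\infty(\mathbb R^d)|_\Omega$ in $W^{1,p}(\Omega)$, and put $\widetilde H^1=\widetilde W^{1,2}$. This space equals $W^{1,p}(\Omega)$ for extension domains and for sets with continuous boundary [AF, Theorem 3.22]. In general it is smaller.

A rough set therefore carries two natural local Neumann problems, and the Rellich theorem and the Poincaré inequality may fail for both. We show that the nonlocal problems always select $\widetilde W^{1,p}(\Omega)$. We write $-\widetilde\Delta$ for the self-adjoint operator of the form $\int_\Omega|\nabla u|^2$ on $\widetilde H^1(\Omega)$.

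### Energy spaces

Put

$$\mathcal E(u)=\iint_{(\Omega^c\times\Omega^c)^c}|u(x)-u(y)|^pJ(x,y)\,dx\,dy,\qquad \mathcal E_\Omega(u)=\iint_{\Omega\times\Omega}|u(x)-u(y)|^pJ(x,y)\,dx\,dy .$$

A *$p$-Lévy kernel* is an even measurable $\nu\ge0$ with $\int(1\wedge|h|^p)\nu(h)\,dh<\infty$. For $J(x,y)=\nu(x-y)$, the spaces $W^p_\nu(\Omega|\mathbb R^d)$ and $W^p_\nu(\Omega)$ consist of the functions for which $\|u\|^p_{L^p(\Omega)}+\mathcal E(u)$, respectively $\|u\|^p_{L^p(\Omega)}+\mathcal E_\Omega(u)$, is finite. For $p=2$ they are the spaces $V_\nu(\Omega|\mathbb R^d)$ and $H_\nu(\Omega)$ of [F1]. The second is called the *regional* space.

For the passage to the limit we use the setting of [F1, Section 5.7]. The kernels $\nu_n$ are radial, the kernels $J_n$ are measurable and symmetric, and for some $\Lambda\ge1$ and all $\delta>0$,

$$\int(1\wedge|h|^p)\nu_n(h)\,dh=1,\qquad \int_{|h|>\delta}\nu_n(h)\,dh+\sup_x\int_{|h|>\delta}J_n(x,x+h)\,dh\to0,$$

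$$\Lambda^{-1}\nu_n(x-y)\le J_n(x,y)\le\Lambda\nu_n(x-y)\quad\text{for }|x-y|\le1 .$$

Two further conditions are used only where stated.

- **(M)** The $\nu_n$ are uniformly almost decreasing: $\nu_n(y)\le c\,\nu_n(x)$ for $|x|\le|y|$, with $c\geq 1$ independent of $n$.
- **(I)** $J_n(x+z,y+z)=J_n(x,y)$ for all $x,y,z$.

If $d=1$ we always assume (M), because interior compactness can otherwise fail [P1].

Let $\mathcal E_n$ and $\mathcal E_{n,\Omega}$ be the energies of $J_n$. For $u\in L^p(\Omega)$ put

$$E_n(u)=\inf\{\mathcal E_n(\bar u):\ \bar u:\mathbb R^d\to\mathbb R\text{ measurable},\ \bar u|_\Omega=u\}.$$

For $p=2$ this is a closed quadratic form, and its operator $L_n$ is the nonlocal Neumann operator. The min-max values of an operator $L$ are denoted by $\mu_0(L)\le\mu_1(L)\le\cdots$. Finally, $K_{d,p}$ is the mean of $|w_1|^p$ over $\mathbb S^{d-1}$, so that $K_{d,2}=1/d$.

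### Main results and literature review

**Theorem 1.1 (Compact embeddings).** *Let $\nu$ be a $p$-Lévy kernel. Here $p=1$ is allowed.*

*(i) The embedding $W^p_\nu(\Omega|\mathbb R^d)\hookrightarrow L^p(\Omega)$ is compact if and only if $\nu\notin L^1(\mathbb R^d)$.*

*(ii) The embedding $W^p_\nu(\Omega)\hookrightarrow L^p(\Omega)$ is compact if*

$$\int_\Omega\nu(a-y)\,dy=\infty\quad\text{for every }a\in\partial\Omega.\tag{W}$$

*In particular, for Lipschitz $\Omega$ and radial $\nu$ it is compact if and only if $\nu\notin L^1(\mathbb R^d)$.*

*(iii) If $\nu$ is radial, almost decreasing and $\nu(h)\le C|h|^{-d}$, then (W) is also necessary in (ii).*

Compactness is proved in [F1, Section 3.7] for three classes $\mathscr A_1,\mathscr A_2,\mathscr A_3$ of pairs $(\nu,\Omega)$. See also [FK], and [BB] for an approach by extension. Part (i) removes all of these conditions. Condition (W) is a pointwise form of $\mathscr A_3$, and (iii) shows that it is exact for kernels of order zero.

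Recall that $E_n\to E$ *in the sense of Mosco* if $E(u)\le\liminf E_n(u_n)$ whenever $u_n\rightharpoonup u$ in $L^p(\Omega)$, and every $u$ is the strong limit of some $u_n$ with $E_n(u_n)\to E(u)$.

**Theorem 1.2 (Mosco convergence).** *There are a subsequence and a Carathéodory function $\Phi(x,\xi)$, both independent of $\Omega$, such that for every bounded open $\Omega$ the functionals $E_n$ converge in the sense of Mosco to*

$$E(u)=\int_\Omega\Phi(x,\nabla u)\,dx\ \text{ if }u\in\widetilde W^{1,p}(\Omega),\qquad E(u)=\infty\ \text{ otherwise}.$$

*The function $\Phi$ is convex in $\xi$ and satisfies $\Lambda^{-1}K_{d,p}|\xi|^p\le\Phi(x,\xi)\le\Lambda K_{d,p}|\xi|^p$. Moreover:*

*(i) If $p=2$, then $\Phi(x,\xi)=A^*(x)\xi\cdot\xi$ for a symmetric matrix field $A^*$.*

*(ii) If (I) holds and $\int_{B_1}|\xi\cdot h|^pJ_n(0,h)\,dh$ converges for all $\xi$, then $\Phi$ is this limit and the whole sequence converges.*

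*(iii) If $\widetilde W^{1,p}(\Omega)=W^{1,p}(\Omega)$, then the regional energies $\mathcal E_{n,\Omega}$ have the same Mosco limit.*

Thus the limit is the classical Neumann problem exactly when $\widetilde W^{1,p}(\Omega)=W^{1,p}(\Omega)$.

For Lipschitz $\Omega$ and $p=2$, Mosco convergence under (I) is due to Foghem, Kassmann and Voigt [FKV]. They announce a version without (I). One is stated in [F1, Section 5.7], with $A^*$ replaced by the second-moment matrix

$$A(x)=\lim_n\int_{B_1}h\otimes h\,J_n(x,x+h)\,dh .$$

Counterexample 3.5 shows that this identification can fail without (I). Theorem 1.2 supplies a correct statement.

We call $(E_n)$ *asymptotically compact* if, whenever $n_j\to\infty$, every sequence with $\sup_j\big(\|u_j\|_{L^p(\Omega)}+E_{n_j}(u_j)\big)<\infty$ is relatively compact in $L^p(\Omega)$. The *robust Poincaré inequality* is the estimate $\|u-u_\Omega\|^p_{L^p(\Omega)}\le CE_n(u)$ for all $u$ and all large $n$, where $u_\Omega$ is the mean of $u$.

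**Theorem 1.3 (Asymptotic compactness).**

*(i) Under (M), $(E_n)$ is asymptotically compact if and only if $\widetilde W^{1,p}(\Omega)\hookrightarrow L^p(\Omega)$ is compact.*

*(ii) Under (M), the robust Poincaré inequality holds if and only if the classical Poincaré inequality holds on $\widetilde W^{1,p}(\Omega)$.*

*(iii) If $d\ge2$ and $\partial\Omega$ is continuous, then $(E_n)$ is asymptotically compact, with or without (M).*

Condition (M) cannot be dropped from (i) or (ii), even in the plane (Counterexample 4.2).

**Theorem 1.4 (Solutions and eigenvalues).** *Let $E_n\to E$ as in Theorem 1.2. For $p=2$, let $L$ be the operator of $E$.*

*(i) Let $\Omega$ be connected, let $(E_n)$ be asymptotically compact, and let $f_n\rightharpoonup f$ in $L^{p'}(\Omega)$. For large $n$, the functional $\frac1pE_n(u)-\int_\Omega f_nu$ has a unique minimizer $u_n$ among functions of mean zero. These minimizers converge in $L^p(\Omega)$ to the corresponding unique minimizer $u$ for $E$ and $f$, and $E_n(u_n)\to E(u)$.*

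*(ii) Let $p=2$. Then $(1+L_n)^{-1}\to(1+L)^{-1}$ strongly. If $(E_n)$ is asymptotically compact, the convergence holds in operator norm, so that eigenvalues and eigenprojections converge.*

*(iii) Let $p=2$ and $J_n(x,y)=\nu_n(x-y)$, and assume (M). Then on every bounded open set,*

$$\mu_k(L_n)\to\tfrac1d\,\mu_k(-\widetilde\Delta)\qquad\text{for all }k\ge0 .$$

Part (iii) needs no compactness. For $k=1$ it says that the sharp Poincaré constants always converge. For the fractional Laplacian there is also a non-asymptotic bound.

**Theorem 1.5.** *Let $p=2$ and $0<s<1$. Let $E^{(s)}$ and $L^{(s)}$ correspond to $J=\frac12C_{d,s}|x-y|^{-d-2s}$, where $C_{d,s}$ is the normalizing constant of $(-\Delta)^s$. On every bounded open set,*

$$E^{(s)}(u)\ge2^{s-1}\Gamma(1+s)\,\big\|(-\widetilde\Delta)^{s/2}u\big\|^2_{L^2(\Omega)} .$$

*Hence $\mu_k(L^{(s)})\ge2^{s-1}\Gamma(1+s)\,\mu_k(-\widetilde\Delta)^s$. Moreover, $\mu_k(L^{(s)})\to\mu_k(-\widetilde\Delta)$ as $s\to1$.*

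Convergence of nonlocal Neumann solutions is established in [F1, FK, GH] for $p=2$ and in [F2] for general $p$. Foghem [F3] recently upgraded it to convergence in the energy norm. For fractional eigenvalues see also [BP]. To our knowledge, these works require a Lipschitz boundary or an extension property, as does Ponce's compactness theorem [P1]. On arbitrary open sets, Drelichman and Durán [DD] and Li and Wang [LW] obtain limits for a different energy, in which $x$ interacts only with points closer to it than $\partial\Omega$. For oscillating fractional kernels see [FS].

Several of our tools come from earlier work:

- Approximating the identity by a truncated kernel is the method of Jarohs and Weth [JW]. See also [BS, Proposition 7.1].
- A mollifier whose gradient is proportional to $h\,\nu(h)$ is used for graph Laplacians by Burago, Ivanov and Kurylev [BIK].
- Proposition 3.3 follows the localization method of [DM], as adapted to nonlocal energies in [AABPT].

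The main observation here is that such a mollifier can be applied up to the boundary of any open set, because $\mathcal E$ controls $u$ on full balls centred at points of $\Omega$.

We do not characterize compactness of the regional space on rough sets for kernels more singular than $|h|^{-d}$. Nor do we treat the local limit for $p=1$.

### Outline

Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.3 respectively. Section 5 proves Theorems 1.4 and 1.5.

## 2 Compact embeddings

Let $\nu$ be a $p$-Lévy kernel, so that $1\wedge\nu\in L^1\cap L^\infty$. As in [F1], consider the continuous weight

$$\omega(y)=\int_\Omega1\wedge\nu(x-y)\,dx .$$

Let $X$ be either $\Omega$ or $\mathbb R^d$, and put $[u]^p=\int_\Omega\int_X|u(x)-u(y)|^p\nu(x-y)\,dy\,dx$. This equals $\mathcal E_\Omega(u)$ in the first case and is comparable to $\mathcal E(u)$ in the second. The inequality $|u(y)|\le|u(x)|+|u(x)-u(y)|$ gives

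$$\int_X|u|^p\omega\le C\big(\|u\|^p_{L^p(\Omega)}+[u]^p\big).\tag{2.1}$$

The weight may vanish on a large set. The next lemma shows that no point of $\overline\Omega$ interacts with that set.

**Lemma 2.1.** *For every $a\in\overline\Omega$, we have $\nu(a-y)=0$ for almost every $y\in Z=\{\omega=0\}$.*

**Proof.** The function $g(x)=\int_Z1\wedge\nu(x-y)\,dy$ is continuous and nonnegative. By Fubini's theorem, $\int_\Omega g=\int_Z\omega=0$. Hence $g=0$ on $\Omega$, and therefore on $\overline\Omega$. ∎

**Proposition 2.2.** *Assume $\int_X\nu(a-y)\,dy=\infty$ for every $a\in\overline\Omega$. Then every set bounded for $\|u\|_{L^p(\Omega)}+[u]$ is relatively compact in $L^p(\Omega)$.*

**Proof.** Put $X_j=X\cap\{\omega>1/j\}$ and

$$m_j(x)=\int_{X_j}j\wedge\nu(x-y)\,dy .$$

The functions $m_j$ are continuous. By Lemma 2.1 and monotone convergence, they increase to $\infty$ at every point of the compact set $\overline\Omega$. Hence $\beta_j=\min_{\overline\Omega}m_j\to\infty$.

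For large $j$ and $x\in\Omega$ define

$$P_ju(x)=\frac1{m_j(x)}\int_{X_j}u(y)\,\big(j\wedge\nu(x-y)\big)\,dy .$$

Jensen's inequality gives $\|u-P_ju\|^p_{L^p(\Omega)}\le\beta_j^{-1}[u]^p$.

Let $u$ range over a bounded set. By (2.1), $u\mathbf 1_{X_j}$ is bounded in $L^p(\mathbb R^d)$. Convolution with an $L^1$ function is compact from $L^p(\mathbb R^d)$ to $L^p(\Omega)$ [Bre, Corollary 4.28], and $1/m_j$ is bounded on $\Omega$. So the functions $P_ju$ form a relatively compact set. The original set is uniformly approximated by these sets, hence totally bounded. ∎

**Proof of Theorem 1.1.** If $\nu\in L^1$, the zero extension of any $u\in L^p(\Omega)$ has energy at most $C\|u\|^p_{L^p(\Omega)}$. Then neither embedding is compact. If $\nu\notin L^1$, Proposition 2.2 with $X=\mathbb R^d$ gives (i).

Condition (W) implies $\nu\notin L^1$. Since $\nu$ is integrable away from $0$, the integral in (W) then diverges at interior points too, and Proposition 2.2 applies with $X=\Omega$. A Lipschitz set contains a truncated cone at each boundary point, so (W) holds there for every radial $\nu\notin L^1$. This proves (ii).

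For (iii), we may replace $\nu(r)$ by the comparable kernel $\sup_{t\ge r}\nu(t)$ and assume that $\nu$ is nonincreasing. Suppose (W) fails at $a=0$, and put $f(r)=|\Omega\cap B_r|>0$.

For $0<\ell\le r$ let $u(x)=1\wedge(r+\ell-|x|)_+/\ell$. Then $\|u\|^p_{L^p(\Omega)}\ge f(r)$. Since $\nu\le C|h|^{-d}$,

$$\mathcal E_\Omega(u)\le2f(r+\ell)\,(C+N),\qquad N=\sup_{|x|<r+\ell}\int_{\Omega\setminus B_\ell(x)}\nu(x-y)\,dy .$$

It suffices to find $r\to0$ and $\ell$ for which $f(r+\ell)/f(r)$ and $N$ stay bounded. The functions $u/\|u\|_{L^p(\Omega)}$ are then bounded in $W^p_\nu(\Omega)$ and have shrinking supports, which rules out compactness.

*Case 1: $\liminf_{r\to0}f(2r)/f(r)<\infty$.* Take $\ell=r$ along a suitable sequence. The points $y\in B_{4r}$ contribute at most $C$ to $N$. By monotonicity, the others contribute at most

$$\int_\Omega\nu(y)\,dy+\int_{|y|>4r}\big(\nu(|y|-2r)-\nu(|y|)\big)\,dy .$$

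The first term is finite by assumption. In polar coordinates, the second is at most

$$C\int_{2r}^{4r}\nu(t)t^{d-1}dt+C\int_{4r}^\infty\nu(t)\big((t+2r)^{d-1}-t^{d-1}\big)dt\le C .$$

*Case 2: $f(2r)/f(r)\to\infty$.* Then $f$ vanishes to infinite order at $0$. Thus $g=f^{1/(2d)}$ satisfies $g(t)\le t/2$ on some interval $(0,r_0]$.

For small $\varrho>0$, let $r$ maximize $g(t)-t$ on $[\varrho,r_0]$, and put $\ell=g(r)\le r/2$. From $-\varrho<g(r)-r\le-r/2$ we get $r<2\varrho$. Maximality gives $g(r+t)\le\ell+t$ for $0\le t\le r_0-r$. Since $g$ is also bounded,

$$f(r+\ell)\le4^df(r),\qquad f(r+t)\le Ct^{2d}\quad\text{for all }t\ge\ell .$$

Hence $|\Omega\cap B_t(x)|\le f(r+2t)\le Ct^{2d}$ for $|x|<r+\ell$ and $t\ge\ell$. Summing over dyadic annuli around $x$, up to the diameter of $\Omega$, gives $N\le C\sum_j(2^j\ell)^d\le C$. ∎

**Remark 2.3.** Let $p=2$, and let $\nu>0$ a.e. be non-integrable. The arguments of [F1] that derive the Poincaré inequality, well-posedness of the Neumann problem and discreteness of its spectrum from compactness of $V_\nu(\Omega|\mathbb R^d)\hookrightarrow L^2(\Omega)$ now apply on every bounded open set.

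## 3 Mosco convergence on arbitrary open sets

We discard finitely many $n$ whenever convenient.

First we check that $E_n$ is well behaved. As in (2.1), $\|\bar u\|^p_{L^p(\Omega)}+\mathcal E_n(\bar u)$ controls $\int|\bar u|^p\omega_n$, where

$$\omega_n(y)=\mathbf 1_\Omega(y)+\int_\Omega1\wedge J_n(x,y)\,dx .$$

The energy $\mathcal E_n$ depends only on the values of $\bar u$ on $\{\omega_n>0\}$. It is convex and, by Fatou's lemma, lower semicontinuous on $L^p(\omega_n)$. By weak compactness, the infimum defining $E_n$ is attained and $E_n$ is lower semicontinuous. For $p=2$, minimality of an extension is a linear condition, so linear combinations of minimal extensions are minimal.

Choose $\delta_n\to0$ so slowly that

$$\int_{|h|\ge\delta_n}\nu_n(h)\,dh+\sup_x\int_{|h|\ge\delta_n}J_n(x,x+h)\,dh\to0 .$$

Write $D_hu(x)=u(x+h)-u(x)$. For bounded open $U$ put

$$F_n(u,U)=\int_U\int_{B_{\delta_n}}|D_hu(x)|^pJ_n(x,x+h)\,dh\,dx,$$

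and define $G_n(u,U)$ in the same way with $\nu_n(h)$ in place of $J_n$. Then $\Lambda^{-1}G_n\le F_n\le\Lambda G_n$ and $F_n(u,\Omega)\le\mathcal E_n(u)$.

Choose $m_n$ so large that $\rho_n=(\nu_n\wedge m_n)\mathbf 1_{B_{\delta_n}}$ satisfies $M_n:=\int|h|^p\rho_n\to1$. We may assume $M_n\ge\frac12$. Define

$$\eta_n(h)=\frac d{M_n}\int_{|h|}^\infty t^{p-1}\rho_n(t)\,dt,\qquad S_nu(x)=\int\eta_n(h)\,u(x+h)\,dh .$$

The function $\eta_n$ is nonnegative, Lipschitz and supported in $\overline B_{\delta_n}$. By Fubini's theorem, $\int\eta_n=1$. We denote truncation at the levels $\pm k$ by $T_k$.

**Lemma 3.1.** *For bounded measurable $u$ we have $S_nu\in C^1(\mathbb R^d)$ and*

$$\|\nabla S_nu\|^p_{L^p(\Omega)}\le\gamma M_n^{-1}G_n(u,\Omega),\qquad\gamma=d^pK_{d,p'}^{p-1}.\tag{3.1}$$

*In particular $\gamma=d$ for $p=2$. Under (M) we also have*

$$\|S_nu-u\|^p_{L^p(\Omega)}\le C\delta_n^p\,G_n(u,\Omega).\tag{3.2}$$

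*In that case $S_n$ extends to a linear map, with values in $\widetilde W^{1,p}(\Omega)$ and with the same bounds, on all $u$ such that $\|u\|_{L^p(\Omega)}+G_n(u,\Omega)<\infty$.*

**Proof.** The gradient $\nabla\eta_n=-\frac d{M_n}|h|^{p-2}h\,\rho_n$ is odd and integrable. Hence $S_nu\in C^1$ and

$$\nabla S_nu(x)=\frac d{M_n}\int|h|^{p-2}h\,D_hu(x)\,\rho_n(h)\,dh .$$

For a unit vector $e$, radial symmetry gives $\int\big||h|^{p-2}h\cdot e\big|^{p'}\rho_n=K_{d,p'}M_n$. Hölder's inequality then yields

$$|\nabla S_nu(x)|^p\le\gamma M_n^{-1}\int|D_hu(x)|^p\rho_n(h)\,dh .$$

Integrating over $\Omega$ gives (3.1).

Under (M) we have $\eta_n\le\frac{cd}{pM_n}\delta_n^p\rho_n$, so (3.2) follows from Jensen's inequality. Finally, $G_n(u-T_ku,\Omega)\to0$ by dominated convergence, and $C^1(\mathbb R^d)|_\Omega\subset\widetilde W^{1,p}(\Omega)$. So $S_n$ extends by continuity. ∎

We need the following theorem of Ponce [P1, Theorem 1.2]. Let $d\ge2$, let $B$ be a ball, and let $\varrho_n$ be radial probability densities concentrating at $0$. If $(u_n)$ is bounded in $L^p(B)$ and

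$$\sup_n\iint_{B\times B}\frac{|u_n(x)-u_n(y)|^p}{|x-y|^p}\varrho_n(x-y)\,dx\,dy<\infty,$$

then $(u_n)$ is relatively compact in $L^p(B)$.

**Lemma 3.2.** *Assume $\sup_n\big(\|u_n\|_{L^p(\Omega)}+G_n(u_n,\Omega)\big)<\infty$. Then a subsequence converges in $L^p_{\rm loc}(\Omega)$ to some $u\in\widetilde W^{1,p}(\Omega)$.*

**Proof.** For $d\ge2$, local compactness follows from Ponce's theorem with $\varrho_n=|h|^p\rho_n/M_n$. Under (M), it follows from Lemma 3.1 and Rellich's theorem on balls. The limit $u$ belongs to $L^p(\Omega)$ by Fatou's lemma.

Fix $k$ and put $v_n=S_nT_ku_n\in\widetilde W^{1,p}(\Omega)$. The $\eta_n$ form an approximate identity, so $v_n\to T_ku$ in $L^p_{\rm loc}(\Omega)$. As $|v_n|\le k$, the convergence holds in $L^p(\Omega)$.

Truncation does not increase $G_n$. So (3.1) bounds $\|\nabla v_n\|_{L^p(\Omega)}$ independently of $n$ and $k$. Since $\widetilde W^{1,p}(\Omega)$ is weakly closed in $W^{1,p}(\Omega)$, it contains $T_ku$, with a gradient bound independent of $k$. Letting $k\to\infty$ shows that it contains $u$. ∎

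Next we identify the integrand. We use three standard facts.

- Every sequence of functionals on a separable metric space has a $\Gamma$-convergent subsequence [DM, Theorem 8.5].
- An increasing, inner regular, subadditive and superadditive function of open sets that vanishes on $\emptyset$ extends to a Borel measure [DM, Theorem 14.23].
- Let $B$ be a ball, and let $F(u,U)\ge0$ be defined for $u\in W^{1,p}(B)$ and open $U\subset B$. Assume that $F$ is local, a measure in $U$, invariant under adding constants to $u$, weakly lower semicontinuous in $u$, and at most $C\int_U(1+|\nabla u|^p)$. Then $F(u,U)=\int_U\Phi(x,\nabla u)$ for a Carathéodory function $\Phi$ that is convex in $\xi$ (Buttazzo and Dal Maso; see [BD, Theorem 9.1]).

**Proposition 3.3.** *There are a subsequence and a function $\Phi$, with the bounds and properties (i), (ii) of Theorem 1.2, such that for all bounded open $U$ and all $u\in W^{1,p}(\mathbb R^d)$,*

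$$\Gamma(L^p(\mathbb R^d))\text{-}\lim F_n(u,U)=\int_U\Phi(x,\nabla u)\,dx .$$

**Proof.** Let $F'$ and $F''$ be the lower and upper $\Gamma$-limits.

*Step 1: translation invariant kernels.* Assume the hypotheses of Theorem 1.2 (ii), and let $\Phi_0$ be the limit appearing there. By Taylor's formula, $F_n(\varphi_n,U)\to\int_U\Phi_0(\nabla\varphi)$ whenever $\varphi_n\to\varphi$ in $C_b^2(\mathbb R^d)$. By density and lower semicontinuity of $F''$, we get $F''(u,U)\le\int_U\Phi_0(\nabla u)$.

For the lower bound we mollify, as in [P2]. Let $u_n\to u$, let $V\Subset U$, and let $\phi_\sigma$ be a standard mollifier with $\sigma<\operatorname{dist}(V,\partial U)$. Jensen's inequality gives $F_n(u_n*\phi_\sigma,V)\le F_n(u_n,U)$, and $u_n*\phi_\sigma\to u*\phi_\sigma$ in $C_b^2$. Letting $n\to\infty$, then $\sigma\to0$, then $V\uparrow U$, we obtain $F'(u,U)\ge\int_U\Phi_0(\nabla u)$.

This proves the proposition under those hypotheses. Applied to $G_n$, it gives for general $J_n$

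$$\Lambda^{-1}K_{d,p}\int_U|\nabla u|^p\le F'(u,U)\le F''(u,U)\le\Lambda K_{d,p}\int_U|\nabla u|^p .\tag{3.3}$$

*Step 2: gluing.* Let $V\Subset U$ and $W$ be bounded and open. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $V$. For $u_n,w_n\to u$, the functions $z_n=\chi u_n+(1-\chi)w_n$ converge to $u$ and satisfy

$$D_hz_n=\chi D_hu_n+(1-\chi)D_hw_n+(D_h\chi)\,(u_n-w_n)(\cdot+h).$$

Convexity and Minkowski's inequality give

$$F_n(z_n,V\cup W)^{1/p}\le\big(F_n(u_n,U)+F_n(w_n,W)\big)^{1/p}+C\|\nabla\chi\|_\infty\|u_n-w_n\|_{L^p}.$$

Therefore

$$F''(u,V\cup W)\le F''(u,U)+F''(u,W).\tag{3.4}$$

*Step 3: representation.* Let $K\subset U$ be compact and choose open sets with $K\subset V\Subset V'\Subset U$. By (3.4) and (3.3),

$$F''(u,U)\le F''(u,V')+C\int_{U\setminus K}|\nabla u|^p .$$

So $F''(u,\cdot)$ is inner regular.

Pass to a subsequence for which $F'=F''$ on all finite unions of rational balls. By inner regularity, $F'=F''=:F$ on all bounded open sets. The function $F(u,\cdot)$ is subadditive by (3.4) and inner regularity. It is superadditive on disjoint sets because $F_n(u,\cdot)$ is additive. Hence it extends to a measure.

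Suppose $v=u+b$ on $U$ with $b$ constant, and let $u_n\to u$. Put $v_n=u_n+b$ on $U$ and $v_n=v$ elsewhere. Then $v_n\to v$, and $F_n(v_n,V)=F_n(u_n,V)$ for $V\Subset U$ and large $n$. By inner regularity and symmetry, $F(v,U)=F(u,U)$. Thus $F$ is local and invariant under adding constants.

As a $\Gamma$-limit, $F$ is lower semicontinuous in $L^p$, so the representation theorem applies on each ball. The integrands agree on overlaps, since $\Phi(\cdot,\xi)$ is the density of the measure $F(\xi\cdot x,\cdot)$. The bounds on $\Phi$ follow from (3.3). For $p=2$, a $\Gamma$-limit of nonnegative quadratic forms is a quadratic form [DM, Theorem 11.10], which gives (i). ∎

**Proof of Theorem 1.2.** Take the subsequence and the function $\Phi$ of Proposition 3.3.

*Liminf.* Let $u_n\rightharpoonup u$ in $L^p(\Omega)$. Passing to a further subsequence, we may assume that $E_n(u_n)$ converges to a finite limit. Identify $u_n$ with a minimal extension. By Lemma 3.2, $u\in\widetilde W^{1,p}(\Omega)$ and $u_n\to u$ in $L^p_{\rm loc}(\Omega)$.

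Let $V\Subset\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline V$. Then $\chi u_n\to\chi u$ in $L^p(\mathbb R^d)$, so

$$\int_V\Phi(x,\nabla u)\le\liminf F_n(\chi u_n,V)=\liminf F_n(u_n,V)\le\lim E_n(u_n).$$

Now let $V\uparrow\Omega$.

*Limsup.* By symmetry of $J_n$,

$$\mathcal E_n(u)=\int_\Omega\int_{\mathbb R^d}\big(1+\mathbf 1_{\Omega^c}(x+h)\big)|D_hu(x)|^pJ_n(x,x+h)\,dh\,dx .$$

The region $|h|\ge\delta_n$ contributes $o(1)\|u\|^p_{L^p(\mathbb R^d)}$. If $V\Subset\Omega$ and $n$ is large, then $x+h\in\Omega$ for $x\in V$ and $|h|<\delta_n$. Therefore, whenever $F_n(u,\Omega)$ is finite,

$$\mathcal E_n(u)\le2F_n(u,\Omega)-F_n(u,V)+o(1)\|u\|^p_{L^p(\mathbb R^d)} .\tag{3.5}$$

Let $\varphi\in C_c^\infty(\mathbb R^d)$. Choose $u_n\to\varphi$ in $L^p(\mathbb R^d)$ with $F_n(u_n,\Omega)\to\int_\Omega\Phi(x,\nabla\varphi)$. By (3.5) and the lower bound on $V$,

$$\limsup\mathcal E_n(u_n)\le2\int_\Omega\Phi(x,\nabla\varphi)-\int_V\Phi(x,\nabla\varphi).$$

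Letting $V\uparrow\Omega$ gives $\limsup E_n(u_n)\le E(\varphi)$. The functional $E$ is continuous on $\widetilde W^{1,p}(\Omega)$, so a diagonal argument extends this to the whole space.

*Regional energies.* The limsup inequality follows from $\mathcal E_{n,\Omega}\le E_n$. For the liminf inequality, note that $F_n(u_n,V)\le\mathcal E_{n,\Omega}(u_n)$ for $V\Subset\Omega$ and large $n$. Applying Lemma 3.2 on each such $V$, we get $u_n\to u$ in $L^p_{\rm loc}(\Omega)$ and $u\in W^{1,p}_{\rm loc}(\Omega)$. The argument above then gives $\int_\Omega\Phi(x,\nabla u)\le\liminf\mathcal E_{n,\Omega}(u_n)$. Hence $u\in W^{1,p}(\Omega)=\widetilde W^{1,p}(\Omega)$. ∎

**Counterexample 3.4.** The limit can differ from the classical Neumann problem even if $\Omega$ is connected and equals the interior of its closure. Let $\Sigma\subset[0,1]$ be closed, nowhere dense and of positive measure, with $0,1\in\Sigma$. Put

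$$\Omega=(-2,2)^2\setminus\{x:\ 0\le x_1\le1,\ |x_2|\le\operatorname{dist}(x_1,\Sigma)\}.$$

Up to a null set, $\Omega$ contains $\Sigma\times(-1,1)$. By smooth approximation, every element of $\widetilde W^{1,p}(\Omega)$ is absolutely continuous on $\{x_1\}\times(-1,1)$ for almost every $x_1\in\Sigma$. Take $\psi\in C_c^\infty(0,1)$ with $\int_\Sigma|\psi|>0$. Then $\psi(x_1)\operatorname{sign}x_2$ belongs to $W^{1,p}(\Omega)$ but not to $\widetilde W^{1,p}(\Omega)$.

**Counterexample 3.5.** Without (I), the matrix $A^*$ need not equal $A$. Let $d=1$, $p=2$ and $\varepsilon=1/n$. The integral $\int_0^Rz^2\cos(z/2)\,dz$ is positive for $R=\pi$ and negative for $R=2\pi$. Fix $R\in(\pi,2\pi)$ at which it vanishes, and put

$$\nu_n=\frac3{2R^3\varepsilon^3}\mathbf 1_{(-R\varepsilon,R\varepsilon)},\qquad J_n(x,y)=\Big(2+\cos\frac{x+y}{2\varepsilon}\Big)\nu_n(x-y).$$

By the choice of $R$, we have $\int h^2J_n(x,x+h)\,dh=2$ for all $x$ and $n$. Thus $A\equiv2$.

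Take $\delta_n=R\varepsilon$ and $u_n(x)=x+t\varepsilon\sin(x/\varepsilon)$ near $\overline U$. With $h=\varepsilon z$ and $m=x/\varepsilon+z/2$, we have $D_hu_n=\varepsilon\big(z+2t\cos m\,\sin\frac z2\big)$. Averaging over $m$ gives

$$F_n(u_n,U)\to|U|\,\frac3{2R^3}\int_{-R}^R\Big(2z^2+2tz\sin\frac z2+4t^2\sin^2\frac z2\Big)dz .$$

Since $z\sin(z/2)>0$ for $0<|z|<R$, this is less than $2|U|$ for small $t<0$. Hence $A^*<A$ almost everywhere, along every convergent subsequence.

## 4 Asymptotic compactness and robust Poincaré inequalities

Without (M), we use a reflection to pass from differences over spheres to differences in one fixed direction. For a unit vector $e$ put

$$Q_e(t)=\int_{\Omega\cap(\Omega-te)}|u(x+te)-u(x)|^p\,dx .$$

**Lemma 4.1.** *Let $d\ge2$. For every $u$, $e$ and $n$ there is $t\in(0,\delta_n)$ with $Q_e(t)\le C(d,p)\,t^pG_n(u,\Omega)$.*

**Proof.** Put $I(r)=\int_{\mathbb S^{d-1}}\int_\Omega|D_{rw}u(x)|^p\,dx\,dw$. Then

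$$G_n(u,\Omega)=\int_0^{\delta_n}I(r)\,\nu_n(r)\,r^{d-1}dr .$$

Since $\int_{B_{\delta_n}}|h|^p\nu_n\ge\frac12$, there is $r\in(0,\delta_n)$ with $I(r)\le Cr^pG_n(u,\Omega)$.

For $w\in\mathbb S^{d-1}$ let $w^*=w-2(w\cdot e)e$ and $t(w)=2r\,w\cdot e$. Then $x+rw=(x+t(w)e)+rw^*$. Passing through this common point, which may lie outside $\Omega$, we get

$$Q_e(t(w))\le2^{p-1}\int_\Omega\big(|D_{rw}u|^p+|D_{rw^*}u|^p\big)\,dx .$$

Integrate over the zone $\frac14<w\cdot e<\frac12$, which has positive measure because $d\ge2$. This produces $t\in(r/2,r)$ with $Q_e(t)\le CI(r)$. ∎

**Proof of Theorem 1.3.** Assume (M), and let $\bar u$ be a minimal extension of $u$. By Lemma 3.1, the function $v=S_n\bar u\in\widetilde W^{1,p}(\Omega)$ satisfies

$$\|u-v\|_{L^p(\Omega)}\le C\delta_nE_n(u)^{1/p},\qquad\|\nabla v\|_{L^p(\Omega)}\le CE_n(u)^{1/p}.$$

So compactness of the local embedding implies asymptotic compactness, and the local Poincaré inequality implies the robust one.

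The converse implications do not need (M). By (3.5) and Taylor's formula,

$$\limsup_nE_n(\varphi)\le C\|\nabla\varphi\|^p_{L^p(\Omega)}\qquad\text{for }\varphi\in C_c^\infty(\mathbb R^d).$$

Hence the robust Poincaré inequality passes to smooth functions, and by density to $\widetilde W^{1,p}(\Omega)$. If smooth functions $\varphi_j$ are bounded in $W^{1,p}(\Omega)$, choose $n_j\to\infty$ such that $E_{n_j}(\varphi_j)$ is bounded. Asymptotic compactness then gives a convergent subsequence. This proves (i) and (ii).

For (iii) we use the segment property. The boundary is covered by finitely many open sets $U$, each with a unit vector $e$, such that $\overline{\Omega\cap U}+te\subset\Omega$ for $0<t\le\tau$. Let $0<\sigma<\tau$ and $\delta_n<\sigma/2$. Take $t$ from Lemma 4.1 and $k=\lfloor\sigma/t\rfloor$, so that $kt\in[\sigma/2,\sigma]$. Telescoping gives

$$\|u(\cdot+kte)-u\|_{L^p(\Omega\cap U)}\le kQ_e(t)^{1/p}\le C\sigma G_n(u,\Omega)^{1/p}.$$

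The set $\overline{\Omega\cap U}+[\sigma/2,\sigma]e$ is compact in $\Omega$. Summing over the cover, we find a compact set $K_\sigma\subset\Omega$ with

$$\|u\|_{L^p(\Omega)}\le C\|u\|_{L^p(K_\sigma)}+C\sigma G_n(u,\Omega)^{1/p},\tag{4.1}$$

where $C$ is independent of $\sigma$ and $n$.

Now let $u_j$ have bounded norms and energies, and identify it with a minimal extension. By Lemma 3.2, a subsequence converges in $L^p_{\rm loc}(\Omega)$ to some $u\in\widetilde W^{1,p}(\Omega)$. Apply (4.1) to $u_j-\varphi$ with $\varphi\in C_c^\infty(\mathbb R^d)$. Letting $j\to\infty$ and then $\sigma\to0$, we get

$$\limsup_j\|u_j-\varphi\|_{L^p(\Omega)}\le C\|u-\varphi\|_{L^p(\Omega)} .$$

Since $\varphi$ can be taken arbitrarily close to $u$, it follows that $u_j\to u$ in $L^p(\Omega)$. ∎

It is natural to ask whether (i) and (ii) hold for all radial kernels when $d\ge2$, as (iii) does. A domain of the classical rooms-and-passages type shows that they do not.

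**Counterexample 4.2.** Let $d=p=2$. For $n\ge1$ put

$$a_n=2^{-n},\qquad r_n=2^{-n-4},\qquad\ell_n=r_n^5,\qquad I_n=(a_n,a_n+\ell_n^2).$$

Define a square, passages and rooms by

$$Q=(0,1)\times(-1,0),\qquad P_n=I_n\times[0,3r_n],\qquad R_n=(a_n,a_n+\ell_n)\times(3r_n,3r_n+\ell_n).$$

The set $\Omega=Q\cup\bigcup_n(P_n\cup R_n)$ is bounded, open and connected.

*The embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact.* Integration along vertical segments gives, for $x_1\in I_n$ and $0<x_2<3r_n+\ell_n$,

$$u(x)^2\le2u(x_1,0)^2+8r_n\int_0^{3r_n+\ell_n}|\partial_2u(x_1,t)|^2dt .$$

Integration along horizontal segments gives

$$\int_{R_n}u^2\le\frac2{\ell_n}\int_{R_n\cap\{x_1\in I_n\}}u^2+2\ell_n^2\int_{R_n}|\partial_1u|^2 .$$

Together these yield

$$\int_{P_n\cup R_n}u^2\le C\int_{I_n}u(x_1,0)^2dx_1+Cr_n\int_{P_n\cup R_n}|\nabla u|^2 .$$

The trace maps $H^1(Q)$ into $L^4(\partial Q)$. So the sum of these integrals over $n\ge N$ tends to $0$ as $N\to\infty$, uniformly on the unit ball of $H^1(\Omega)$. Rellich's theorem on the remaining rectangles gives compactness, and with it the Poincaré inequality.

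*The robust Poincaré inequality fails.* Let $A_n=\{r_n<|h|<r_n+\ell_n\}$, and let $J_n=\nu_n=c_n\mathbf 1_{A_n}$ be normalized. Then $c_n\le Cr_n^{-3}\ell_n^{-1}$. The set $Y_n=R_n+A_n$ has area at most $Cr_n\ell_n$. Let $u_n$ be the indicator function of $R_n\cup(Y_n\setminus\Omega)$.

Every point of $\Omega$ within distance $2(r_n+\ell_n)$ of $R_n$ lies in $P_n\cup R_n$. Hence, up to order, every pair contributing to $\mathcal E_n(u_n)$ lies in $P_n\times(R_n\cup Y_n)$. A line meets a translate of $A_n$ in length at most $C\sqrt{r_n\ell_n}$, and $P_n$ has width $\ell_n^2$. Therefore

$$\mathcal E_n(u_n)\le Cc_n\cdot r_n\ell_n\cdot\ell_n^2\sqrt{r_n\ell_n}\le Cr_n\ell_n^2 .$$

On the other hand, $\|u_n-(u_n)_\Omega\|^2_{L^2(\Omega)}=(1-o(1))\ell_n^2$. Thus $\mu_1(L_n)\to0$, although $\mu_1(-\widetilde\Delta)>0$. The functions $u_n/\ell_n$ also show that asymptotic compactness fails.

## 5 Convergence of Neumann problems

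**Proof of Theorem 1.4.** (i) The robust Poincaré inequality holds. Otherwise there are $n_j\to\infty$ and functions $u_j$ with mean zero, norm one and $E_{n_j}(u_j)\to0$. A strong limit $u$ of these has $E(u)=0$, so it is constant. It also has mean zero and norm one, which is impossible.

Minimizers therefore exist by the direct method, with bounded norms and energies. The quantity $\mathcal E_n(\bar u)^{1/p}$ is an $L^p$ norm of a linear function of $\bar u$, so $\mathcal E_n$ satisfies Clarkson's inequalities. These pass to $E_n$ by taking minimal extensions. They pass to $E$ by taking recovery sequences for $u$ and $v$ and applying the liminf inequality to $(u\pm v)/2$. It follows that the difference of two minimizers has zero energy, which gives uniqueness.

By asymptotic compactness, every subsequence of $(u_n)$ has a further subsequence converging strongly to some $u$. Let $v$ have mean zero, and let $v_n$ be a recovery sequence for $v$ with the means subtracted. Then

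$$\frac{E(u)}p-\int_\Omega fu\le\liminf\Big(\frac{E_n(u_n)}p-\int_\Omega f_nu_n\Big)\le\limsup\Big(\frac{E_n(u_n)}p-\int_\Omega f_nu_n\Big)\le\frac{E(v)}p-\int_\Omega fv .$$

So $u$ is the minimizer, and the whole sequence converges. The choice $v=u$ gives convergence of the energies.

(ii) For closed quadratic forms, Mosco convergence is equivalent to strong resolvent convergence [Mo, Theorem 2.4.1].

Assume asymptotic compactness. By the converse implication in the proof of Theorem 1.3, $(1+L)^{-1}$ is compact. Let $f_n\rightharpoonup f$. Then $(1+L_n)^{-1}f_n$ converges weakly to $(1+L)^{-1}f$, by self-adjointness and strong resolvent convergence. Its energies are bounded, so it converges strongly. Hence

$$\big((1+L_n)^{-1}-(1+L)^{-1}\big)f_n\to0 .$$

The same holds along subsequences, and this proves convergence in norm.

(iii) For $\varphi\in C_c^\infty(\mathbb R^d)$, Taylor's formula and (3.5) give $\mathcal E_n(\varphi)\to\frac1d\int_\Omega|\nabla\varphi|^2$. By polarization, the convergence is uniform on bounded subsets of finite-dimensional spaces. Smooth functions are dense in $\widetilde H^1(\Omega)$, so $\limsup\mu_k(L_n)\le\frac1d\mu_k(-\widetilde\Delta)$.

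Conversely, suppose $\mu_k(L_n)<\lambda$ for infinitely many $n$. For these $n$ there is a space of dimension $k+1$ on which $E_n(u)\le\lambda\|u\|^2_{L^2(\Omega)}$. Choose minimal extensions $\bar u$ that depend linearly on $u$. Lemma 3.1, with $\gamma=d$, gives

$$\|S_n\bar u\|_{L^2(\Omega)}\ge(1-C\delta_n\sqrt\lambda)\|u\|_{L^2(\Omega)},\qquad\|\nabla S_n\bar u\|^2_{L^2(\Omega)}\le\frac{d\lambda}{M_n}\|u\|^2_{L^2(\Omega)} .$$

For large $n$, the functions $S_n\bar u$ thus form a subspace of $\widetilde H^1(\Omega)$ of dimension $k+1$. Its Rayleigh quotients are at most $d\lambda+o(1)$, so $\mu_k(-\widetilde\Delta)\le d\lambda$. ∎

**Remark 5.1.** If $\nu_n\notin L^1$ for all $n$, then each $L_n$ has compact resolvent by Theorem 1.1. Under (M), norm resolvent convergence is then *equivalent* to compactness of $\widetilde H^1(\Omega)\hookrightarrow L^2(\Omega)$.

**Remark 5.2.** The inhomogeneous data of [F1, Section 5.8] are covered as well. Let $p=2$, assume the hypotheses of Theorem 1.2 (ii), and let $\varphi\in C_b^2(\mathbb R^d)$. Put

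$$\mathscr L_n\varphi(x)=\int\big(2\varphi(x)-\varphi(x+h)-\varphi(x-h)\big)J_n(0,h)\,dh .$$

Define the nonlocal normal derivative of $\varphi$ by the Green–Gauss formula, as the functional $v\mapsto\mathcal E_n(\varphi,v)-\int_\Omega v\,\mathscr L_n\varphi$. Then $u_n$ solves the problem with this datum exactly when $u_n-\varphi$ solves the homogeneous problem with right-hand side $f_n-\mathscr L_n\varphi$. Since $\mathscr L_n\varphi\to-\operatorname{div}(A\nabla\varphi)$ pointwise and boundedly, Theorem 1.4 (i) applies.

**Proof of Theorem 1.5.** Let $g_t$ be the heat kernel on $\mathbb R^d$. By subordination,

$$C_{d,s}|h|^{-d-2s}=\frac s{\Gamma(1-s)}\int_0^\infty g_t(h)\,t^{-1-s}dt .$$

Let $u$ be bounded on $\mathbb R^d$ and put $v=g_t*u$. The functions $1$ and $h_i/\sqrt{2t}$, $1\le i\le d$, are orthonormal in $L^2(g_t\,dh)$. Bessel's inequality gives

$$\int|D_hu(x)|^2g_t(h)\,dh\ge|v(x)-u(x)|^2+2t\,|\nabla v(x)|^2 .$$

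This is a form of the reverse Poincaré inequality for the heat semigroup [BGL].

Let $m_u$ be the spectral measure of $u|_\Omega$ for $-\widetilde\Delta$. Since $v|_\Omega\in\widetilde H^1(\Omega)$,

$$\int_\Omega\int|D_hu|^2g_t\,dh\,dx\ge\min_{w\in\widetilde H^1(\Omega)}\Big(\|u-w\|^2_{L^2(\Omega)}+2t\|\nabla w\|^2_{L^2(\Omega)}\Big)=\int\frac{2t\lambda}{1+2t\lambda}\,dm_u(\lambda).$$

Now use $(\Omega^c\times\Omega^c)^c\supset\Omega\times\mathbb R^d$ and the identity

$$\int_0^\infty\frac{2t\lambda}{1+2t\lambda}\,t^{-1-s}dt=(2\lambda)^s\,\Gamma(s)\Gamma(1-s).$$

We obtain $\mathcal E(u)\ge2^{s-1}\Gamma(1+s)\int\lambda^s\,dm_u$. For unbounded $u$, apply this to $T_ku$ and use the lower semicontinuity of the right-hand side. Taking the infimum over extensions proves the inequality, and the eigenvalue bound follows from the min-max principle.

Finally, $\frac12C_{d,s}\int(1\wedge|h|^2)|h|^{-d-2s}dh\to d$ as $s\to1$ [F1, Section 2.3]. The last assertion therefore follows from Theorem 1.4 (iii). ∎
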